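\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{subsection}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{Saturation for equivariant $D$-modules on Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the space of representations of a Dynkin quiver, with arbitrary dimension vector and arbitrary framing, and let $G$ be the base change group. For every simple $G$-equivariant $D(R)$-module $M$, holonomic or not, we prove that:
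\begin{itemize}
\item the weights of the semi-invariants of $M$ are all the lattice points of a polyhedron;
\item this polyhedron is defined by inequalities indexed by the inversions of two elements of the Weyl group.
\end{itemize}
For $M=\C[R]$ the first statement is a case of the saturation theorem of Derksen and Weyman. As an application we obtain a linear criterion, valid beyond the dominant chamber, for a simple $D$-module on a partial flag variety of $\GL_n$ to have nonzero twisted global sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
A simple twisted $D$-module can have no global sections. Deciding when this happens is a basic problem in representation theory. It underlies the non-vanishing problem for cohomologically induced modules, and it is the obstruction to an exact global sections functor being an equivalence. In this paper we treat the problem for equivariant $D$-modules on spaces of framed representations of Dynkin quivers. For each simple module we describe the set of all twists that have sections, and we show that this set has no holes.

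\subsection{}\label{setup}
Let $Q$ be a graph of type $A$, $D$ or $E$ with vertex set $I$. Attach a new \emph{framing vertex} to each $i\in I$ by one edge, and choose an orientation $\Omega$ of the enlarged graph. Place a complex vector space $V_i$ of dimension $v_i$ at $i$, and a space $W_i$ of dimension $w_i$ at its framing vertex. Let $R$ be the resulting space of representations. The group $G=\prod_{i\in I}\GL(V_i)$ acts on $R$. We impose no equivariance at the framing vertices, so there are usually infinitely many orbits. Write $u_i^{\mathrm{in}}$ for the total dimension of the sources of the arrows ending at $i$, and $u_i^{\mathrm{out}}$ for that of the targets of the arrows starting at $i$.

A module $M$ over the ring of differential operators $D(R)$ is \emph{equivariant} if the action of $\mathrm{Lie}(G)$ by vector fields integrates to a rational action of $G$. For $\chi\in\Z^I$ put $\det^\chi=\bigotimes_i(\det V_i)^{\chi_i}$ and
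$$M_\chi=(M\otimes{\det}^\chi)^G.$$
This is the space of global sections of the twist of $M$ by $\chi$ on the stack $R/G$. Our question is: \emph{if $M$ is simple, for which $\chi$ is $M_\chi\neq0$?}

\subsection{}
Answers are known for particular modules and particular groups. For $M=\C[R]$, Derksen and Weyman \cite{DW} prove that these $\chi$ are the lattice points of a cone; their theorem holds for all quivers without oriented cycles. For tori, the weights of simple modules are described by Musson and Van den Bergh \cite{MV}. Raicu \cite{Ra} computes the full characters of the simple modules on a space of matrices that are equivariant on both sides. On the full flag variety, the answer for dominant twists is part of Beilinson--Bernstein theory \cite{BB}. For the modules $A_{\mathfrak q}(\lambda)$ of $U(p,q)$, which come from particular $D$-modules on partial flag varieties, Trapa \cite{Tr} gives an algorithm for non-vanishing and Huang \cite{Hu} gives a system of linear inequalities.

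Localisation theorems for quantised quiver varieties \cite{MN,BL,Lo} are concerned with a different question. They look for twists that work for all modules at once, and do not determine the twists at which one given module survives. The following theorem does this. Write $\chi\cdot\beta=\sum\chi_i\beta_i$ for a root $\beta=\sum\beta_i\alpha_i$. For $y$ in the Weyl group of $Q$, let $\Inv(y)$ be the set of positive roots $\beta$ such that $y^{-1}\beta$ is negative.

\subsection{Main Theorem}\label{main}
{\it Let $M$ be a simple equivariant $D(R)$-module. There are elements $y,z$ of the Weyl group and positive integers $a_\beta$, $c_\beta$ such that $M_\chi\neq0$ if and only if
\begin{align*}
(\chi+v-u^{\mathrm{out}})\cdot\beta&\geq a_\beta&&\text{for all }\beta\in\Inv(y),\\
(\chi-v+u^{\mathrm{in}})\cdot\beta&\leq-c_\beta&&\text{for all }\beta\in\Inv(z).
\end{align*}
In particular, the set $\{\chi:M_\chi\neq0\}$ contains every lattice point of its convex hull. For fixed $R$, only finitely many such sets occur.}

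\subsection{}
The proof has three steps. We first write the set of weights as the intersection of a set that is closed upwards and a set that is closed downwards (Proposition~\ref{split}). These are exchanged by a duality, so it suffices to treat the first. We then show that, unless this set is everything, the module is supported where the total outgoing map at a single vertex fails to be injective (Proposition~\ref{exists}). This is the main point. Finally, such a vertex contributes one inequality, and a reflection at that vertex produces a new simple module which accounts for all the others (Proposition~\ref{reflect}).

Several ingredients come from earlier work. The reflection is the version for $D$-modules of the isomorphisms of Lusztig, Maffei and Nakajima, quantised in \cite{BL}. Its use here is parallel to that of Saito's crystal reflections and of the reflection functors in \cite{BK}. In Section~\ref{deg} the arrows of the quiver act on the factors of a space of invariant tensors. Such actions are related to the wreath product algebras of \cite{GG}; compare \cite{ELOR}. We also need a vanishing theorem of McGerty and Nevins \cite{MN}, which is stated in \ref{MNthm}.

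\subsection{An application}
Let $\mathcal F$ be the variety of flags of quotients $\C^n\twoheadrightarrow V_1\twoheadrightarrow\dots\twoheadrightarrow V_r$ of dimensions $n=v_0>v_1>\dots>v_r>0$. Let $\LL_\chi$ be the line bundle $\bigotimes(\det V_i)^{\chi_i}$ on $\mathcal F$.

\subsection{Corollary}\label{flags}
{\it Let $\MM$ be a simple $D$-module on $\mathcal F$. There are $d_{ij}\in\Z\cup\{-\infty\}$ such that, whenever $\chi_i\geq v_i-v_{i-1}$ for all $i$,
$$H^0(\mathcal F,\MM\otimes\LL_\chi)\neq0\quad\Longleftrightarrow\quad\chi_i+\dots+\chi_j\geq d_{ij}\ \text{ for all }1\leq i\leq j\leq r.$$}

This range of twists is larger than the dominant chamber. It contains the whole weakly fair range when the block sizes $v_0-v_1,\dots,v_{r-1}-v_r,v_r$ are weakly decreasing.

\subsection{}
In view of \cite{DW}, one may expect the absence of holes for every quiver, and also for modules that are equivariant only up to a non-integral character. We do not prove either extension, and we do not settle the localisation conjectures of \cite{Lo} for wild quivers. The Dynkin hypothesis enters through the positivity of the Tits form, the finite dimensionality of the preprojective algebra and the finiteness of the Weyl group. Integrality enters through the use of one particular twist in Section~\ref{deg}.

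\subsection{}
Section~\ref{prelim} sets up notation and records two identities at a vertex. Sections~\ref{one}, \ref{deg} and \ref{refl} carry out the three steps described above. The theorem and its corollary are proved in Section~\ref{final}.

\section{Differential operators on quiver representations}\label{prelim}

\subsection{}
Put $\D=D(R)$ and $V=\bigoplus_{i\in I}V_i$. Let $U_i=W_i\oplus\bigoplus_{j\sim i}V_j$, where $j\sim i$ means that $j\in I$ is adjacent to $i$. Set
$$u_i=\dim U_i=u_i^{\mathrm{in}}+u_i^{\mathrm{out}},\qquad\mu_i=u_i-2v_i.$$

Double the framed quiver by adding a reverse arrow $\bar h$ for every $h\in\Omega$. Put $\epsilon(h)=1$ and $\epsilon(\bar h)=-1$ for $h\in\Omega$. Let $X_h$ be the matrix of coordinate functions on the summand $h$ of $R$, and let $X_{\bar h}$ be the transposed matrix of partial derivatives. Thus every arrow $h$ of the double gives a $G$-invariant matrix $X_h$ with entries in $\D$. The entries of $X_h$ and $X_{h'}$ commute unless $h'=\bar h$.

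For a path $p$ in the double, $X_p$ denotes the corresponding product of matrices. If $M$ is a $\D$-module, $X_p^{(r)}$ is the operator on $M\otimes V^{\otimes m}$ in which $X_p$ acts on $M$ and on the $r$th tensor factor.

\subsection{Twists}\label{twists}
For $\xi\in\mathrm{Lie}(G)$, let $\xi_R$ be the vector field by which $\xi$ acts on functions, and put $\Phi(\xi)=\xi_R-\frac12\tr_R(\xi)$. The partial Fourier transforms identify the algebras $\D$ for the different orientations. These identifications are $G$-equivariant, preserve $\Phi$, and preserve each $X_h$ up to sign. They change $\xi_R$ by the differential of a character of $G$, so they preserve the class of equivariant modules.

It is convenient to parametrise twists independently of $\Omega$. For an equivariant module $M$ and $\lambda\in\Z^I$, define
\begin{equation}\label{twist}
M^\lambda=M\otimes{\det}^{\lambda-v+u^{\mathrm{out}}},\qquad\Sigma(M)=\{\lambda\in\Z^I:(M^\lambda)^G\neq0\}.
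\end{equation}
An element $\xi=(\xi_i)$ acts on $M^\lambda$ by
\begin{equation}\label{action}
\Phi(\xi)+\sum_i(\lambda_i+\tfrac12\mu_i)\tr\xi_i.
\end{equation}
Hence the $G$-module $M^\lambda$ does not depend on $\Omega$, and we may change the orientation whenever we wish. Since $G$ is connected, all submodules and quotients of equivariant modules are equivariant.

\subsection{}\label{vertex}
Fix $i\in I$. Assemble the $\epsilon(h)X_h$, for the arrows $h$ of the double ending at $i$, into a matrix $x_i:U_i\to V_i$. Assemble the $X_{\bar h}$, for the same $h$, into a matrix $b_i:V_i\to U_i$. If all edges at $i$ are oriented inwards, then $x_i$ is a matrix of coordinates and $b_i$ is the transposed matrix of derivatives. In this orientation one sees that the matrix unit $E_{qp}\in\mathfrak{gl}(V_i)$ acts on $M^\lambda$ by
\begin{equation}\label{unit}
-(x_ib_i)_{pq}+(\lambda_i-v_i)\delta_{pq}.
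\end{equation}
Write $K_i(M,\lambda)=(M^\lambda)^{\GL(V_i)}$. As a subspace of $M$, it depends only on $\lambda_i$.

\begin{lem}
Let $M$ be an equivariant module.
\begin{enumerate}
\item If $n\in(M^\lambda\otimes V_i)^{\GL(V_i)}$, then $x_ib_in=\lambda_in$.
\item Suppose that $0\neq n\in K_i(M,\lambda)$ and $\lambda_i\notin\{1,\dots,v_i\}$. Then some $v_i\times v_i$ minor of $b_i$ maps $n$ to a nonzero vector. That vector is $\GL(V_i)$-invariant for the twist with $\lambda_i$ replaced by $\lambda_i-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $n=\sum n_q\otimes e_q$ in a basis of $V_i$. The coefficient of $e_q$ in the equation $E_{qp}n=0$ is
$$-(x_ib_i)_{pq}n_q+(\lambda_i-v_i)\delta_{pq}n_q+n_p=0.$$
Sum over $q$.

(2) The Capelli identity \cite{HU} states that
$$\sum_S\det(x_i)_S\det(b_i)_S=\mathrm{cdet}\big((x_ib_i)_{pq}+(v_i-q)\delta_{pq}\big),$$
where $S$ runs over the $v_i$-element subsets of a basis of $U_i$ and $\mathrm{cdet}$ is the column determinant. By \eqref{unit}, the right side acts on $n$ by the nonzero scalar $\prod_{q=1}^{v_i}(\lambda_i-q)$. The last assertion holds because the minors of $b_i$ transform by $\det V_i$.
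\end{proof}

\section{One-sided conditions}\label{one}

\subsection{}\label{dual}
For an equivariant module $M$, define
\begin{align*}
\Sigma^+(M)&=\{\lambda:(M^\lambda\otimes (V^*)^{\otimes k})^G\neq0\text{ for some }k\geq0\},\\
\Sigma^-(M)&=\{\lambda:(M^\lambda\otimes V^{\otimes m})^G\neq0\text{ for some }m\geq0\}.
\end{align*}
Suppose that we replace all the vector spaces by their duals and reverse $\Omega$. Transposition identifies the new $R$, $G$ and $\Phi$ with the old ones, while $\tr\xi_i$ changes sign. Let $M^t$ denote $M$ regarded as a module for the new data. By \eqref{action},
\begin{equation}\label{duality}
\Sigma^-(M)=\{\lambda:-\lambda-\mu\in\Sigma^+(M^t)\}.
\end{equation}

\subsection{}\label{exit}
For $J\subseteq I$, put $G_J=\prod_{j\in J}\GL(V_j)$ and $V_J=\bigoplus_{j\in J}V_j$. An \emph{exit path} for $J$ is a nontrivial path in the doubled framed quiver whose last vertex is outside $J$ and whose other vertices are in $J$. We need two cases. For $J=I$, exit paths end at framing vertices. For $J=\{i\}$, they are the arrows that make up $b_i$.

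\begin{lem}
Let $M$ be simple and equivariant, and suppose that $(M^\lambda\otimes(V_J^*)^{\otimes k})^{G_J}\neq0$ for some $k\geq0$. Let $m\geq1$ and $0\neq n\in(M^\lambda\otimes V_J^{\otimes m})^{G_J}$. Then $X_p^{(1)}n\neq0$ for some exit path $p$.
\end{lem}

\begin{proof}
The components of $n$ generate $M$, so contraction with $n$ is a $G_J$-equivariant surjection $\D\otimes(V_J^*)^{\otimes m}\to M^\lambda$. Tensoring with $(V_J^*)^{\otimes k}$ and taking invariants gives a surjection
\begin{equation}\label{onto}
(\D\otimes(V_J^*)^{\otimes(m+k)})^{G_J}\longrightarrow(M^\lambda\otimes(V_J^*)^{\otimes k})^{G_J}.
\end{equation}

We claim that the left side is spanned by products $\phi\cdot(\ell\circ X_p^{(1)})$, where $p$ is an exit path, $\ell$ is a linear form on the space at its end, and $\phi\in(\D\otimes(V_J^*)^{\otimes(m+k-1)})^{G_J}$. Since $G_J$ is reductive, it suffices to prove this with $\D$ replaced by $\gr\D=\C[T^*R]$. By the first fundamental theorem for general linear groups, the invariants are then spanned by complete contractions of the $V_J$-indices. In such a contraction, follow the chain of matrices that starts at the first tensor factor. All the tensor factors are copies of $V_J^*$, so the chain cannot end at another factor. It therefore ends with an arrow leaving $J$. This proves the claim.

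If all $X_p^{(1)}$ killed $n$, the map \eqref{onto} would be zero. But its target is nonzero.
\end{proof}

\subsection{Proposition}\label{split}
{\it If $M$ is simple and equivariant, then $\Sigma(M)=\Sigma^+(M)\cap\Sigma^-(M)$.}

\begin{proof}
One inclusion is clear. Let $\lambda$ lie in the intersection, and choose $m$ minimal with $(M^\lambda\otimes V^{\otimes m})^G\neq0$. Suppose that $m\geq1$. Since $G$ acts trivially on the $W_i$, Lemma~\ref{exit} for $J=I$ produces a nonzero invariant in $M^\lambda\otimes V^{\otimes(m-1)}$. This contradicts minimality, so $m=0$.
\end{proof}

\subsection{Enlarging the framing}\label{sharp}
Orient the framing edges towards $I$, and replace each $W_i$ by $W_i\oplus W_i'$ with $\dim W_i'=2v_i$. For the enlarged data we have $\mu_i\geq0$ for all $i$. Given an equivariant module $M$ for the original data, set
$$M^\sharp=M\otimes\C\Big[\bigoplus_i\Hom(W_i',V_i)\Big].$$
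This is an equivariant module for the enlarged data. It is simple if $M$ is, because the second factor is a simple module over a Weyl algebra with endomorphism ring $\C$.

\begin{lem}
Let $M\neq0$ be equivariant. Then $\Sigma(M^\sharp)=\Sigma^+(M)$. This set is nonempty and is stable under adding elements of $\N^I$. Moreover $\Sigma^-(M^\sharp)=\Z^I$.
\end{lem}

\begin{proof}
The enlargement does not change $v$ or $u^{\mathrm{out}}$. By the Cauchy formula, the irreducible representations of $G$ in the new polynomial ring are exactly those in the tensor powers of $V^*$. This gives the first equality.

Any irreducible representation of $G$ becomes polynomial after tensoring with a high power of $\bigotimes_i\det V_i$, so $\Sigma^+(M)\neq\emptyset$. Multiplication by a maximal minor on $\Hom(W_i',V_i)$ is injective on $M^\sharp$, and takes invariants for $\lambda$ to invariants for the twist with $\lambda_i$ increased by one. This gives stability under $\N^I$.

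Finally, given $\lambda$, choose $\chi\in\N^I$ with $\lambda+\chi\in\Sigma(M^\sharp)$. As $\det^\chi$ is a summand of a tensor power of $V$, we obtain $\lambda\in\Sigma^-(M^\sharp)$.
\end{proof}

\section{Degenerate vertices}\label{deg}

\subsection{}\label{torsion}
The entries of $b_i$ generate a commutative polynomial subring of $\D$. Let $\bb_i$ be the ideal of this subring generated by the $v_i\times v_i$ minors. We call $i$ \emph{degenerate} for a module $M$ if every element of $M$ is killed by a power of $\bb_i$. When all edges at $i$ point outwards, this says that $M$ is supported on the locus where $V_i\to U_i$ is not injective.

\begin{lem}
Let $M$ be equivariant.
\begin{enumerate}
\item If $i$ is degenerate for $M$ and $\lambda_i\leq0$, then $K_i(M,\lambda)=0$.
\item If $M$ is simple and $i$ is not degenerate, then $b_i:M\otimes V_i\to M\otimes U_i$ is injective.
\end{enumerate}
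\end{lem}

\begin{proof}
(1) By repeated use of Lemma~\ref{vertex}(2), no power of $\bb_i$ kills a nonzero element of $K_i(M,\lambda)$.

(2) The $\bb_i$-torsion elements form a $\D$-submodule, which must be zero. If $b_in=0$, then $\bb_i$ kills every component of $n$ by Cramer's rule.
\end{proof}

\subsection{A vanishing theorem}\label{MNthm}
Let a connected reductive group $G$ act linearly on a vector space $R$, and define $\Phi$ as in \ref{twists}. Fix a character $\theta$ of $G$, a maximal torus, and an invariant inner product on its cocharacters. The $\theta$-unstable locus in $T^*R$ has a Kirwan--Ness stratification, indexed by finitely many cocharacters $\gamma$. Each $\gamma$ is a multiple of the orthogonal projection of $\theta$ onto an intersection of kernels of weights of $R$. Put
$$\sigma(\gamma)=\tfrac12\sum_\omega|\langle\omega,\gamma\rangle|-\sum_{\alpha>0}|\langle\alpha,\gamma\rangle|,$$
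where $\omega$ runs over the weights of $R$, with multiplicity, and $\alpha$ over the positive roots of $G$. Write $\Ch(L)\subseteq T^*R$ for the characteristic variety of a module $L$.

\begin{thm}[McGerty--Nevins \cite{MN}]
Let $L$ be a finitely generated $D(R)$-module with a rational $G$-action whose differential is $\Phi+c$, for a character $c$ of $\mathrm{Lie}(G)$. Suppose that $\Ch(L)$ consists of $\theta$-unstable points, and that $|c(\gamma)|<\sigma(\gamma)$ for every Kirwan--Ness cocharacter $\gamma$. Then $L^G=0$.
\end{thm}

This is a special case of the main vanishing theorem of \cite{MN}. The hypothesis there is only that $c(\gamma)$, with the appropriate sign, avoids a subset of $\sigma(\gamma)+\Z_{\geq0}$.

\subsection{}\label{zero}
For the rest of this section, $M$ is simple and equivariant, $L=M^\sharp$, and all notation refers to the enlarged framing. Suppose that $\lambda\notin\Sigma(L)$. By Lemma~\ref{sharp} there is a least $m$ for which
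$$N(\lambda)=(L^\lambda\otimes V^{\otimes m})^G$$
is nonzero, and $m\geq1$. By minimality,
\begin{equation}\label{killed}
X_p^{(r)}N(\lambda)=0\quad\text{for all $r$ and every path $p$ from $I$ to a framing vertex.}
\end{equation}

\begin{lem}
If $\Sigma(L)\neq\Z^I$, then $0\notin\Sigma(L)$.
\end{lem}

\begin{proof}
Choose $\lambda\notin\Sigma(L)$ and $0\neq n\in N(\lambda)$. Give $L$ the good filtration generated by the components of $n$. Their images generate $\gr L$, and form an element $\bar n\in\gr L\otimes V^{\otimes m}$.

Let $\zeta\in\Ch(L)$, regarded as a representation of the doubled framed quiver. The fibre of $\gr L$ at $\zeta$ is nonzero, so $\bar n(\zeta)\neq0$. Taking symbols in \eqref{killed}, we see that $\bar n(\zeta)$ is killed by every path to a framing vertex, evaluated at $\zeta$ and applied to the first tensor factor. The common kernel in $V$ of these paths is therefore a nonzero subrepresentation that vanishes at the framing vertices. Consider the cocharacter with weight $1$ on this kernel and weight $0$ on a graded complement. It shows that $\zeta$ is unstable for $\theta=(\prod_i\det_i)^{\pm1}$, with a sign that is independent of $\zeta$.

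We now apply Theorem~\ref{MNthm} to $L^0$, using the standard inner product. The weights of $R$ are coordinates on the diagonal torus, up to sign, or differences of two coordinates. Thus an intersection of their kernels is defined by setting some coordinates equal to each other and some equal to zero. The projection of $(1,\dots,1)$ to such a subspace has all its entries in $\{0,1\}$. Up to a scalar, which does not affect the required inequality, $\gamma$ therefore has weight $1$ on a graded subspace of some dimension $\tau\neq0$, and weight $0$ on a complement. By \eqref{action}, $c(\gamma)=\frac12\mu\cdot\tau\geq0$. On the other hand,
$$\sigma(\gamma)=\tfrac12\sum_i\tau_iu_i-\sum_{\{i,j\}}\tau_i\tau_j-\sum_i\tau_i(v_i-\tau_i)
=\tfrac12\mu\cdot\tau+\Big(\sum_i\tau_i^2-\sum_{\{i,j\}}\tau_i\tau_j\Big),$$
where $\{i,j\}$ runs over the edges of $Q$. The expression in parentheses is the Tits form of $Q$, so it is positive. Hence $(L^0)^G=0$.
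\end{proof}

\subsection{}\label{exists}
On $N(0)$ the arrows acting in different tensor factors need not commute, and those acting in one factor need not satisfy the preprojective relations. The next proof avoids both difficulties by moving all the factors together.

\begin{prop}
If $\Sigma^+(M)\neq\Z^I$, then $M^\sharp$ has a degenerate vertex.
\end{prop}

\begin{proof}
By Lemmas~\ref{sharp} and \ref{zero}, the space $N=N(0)$ is defined, with $m\geq1$. It is the direct sum of the spaces
$$N(i_1,\dots,i_m)=(L^0\otimes V_{i_1}\otimes\dots\otimes V_{i_m})^G.$$
In this proof, arrows and paths belong to the double of the unframed graph $Q$. The operators $X_h^{(r)}$ preserve $N$.

Suppose that no vertex is degenerate. Lemma~\ref{torsion}(2) and \eqref{killed} then give:
\begin{itemize}
\item[$(*)$] for every nonzero $n\in N(i_1,\dots,i_m)$ and every $r$, there is an arrow $h$ starting at $i_r$ with $X_h^{(r)}n\neq0$.
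\end{itemize}
Colour $I$ with two colours so that adjacent vertices have different colours. By $(*)$ we can choose $0\neq n\in N(i_1,\dots,i_m)$ with all the $i_r$ of the same colour.

Let $p_1,\dots,p_m$ be paths of a common length $\ell$ starting at $i_1,\dots,i_m$. Write $p_r[t]$ for the $t$th arrow of $p_r$, and define
$$\Psi(p_1,\dots,p_m)=S_\ell\cdots S_2S_1n,\qquad S_t=\prod_{r=1}^mX_{p_r[t]}^{(r)}.$$
The arrows occurring in one $S_t$ all start at vertices of one colour. No two of them are reverse to each other, so the factors of $S_t$ commute. By $(*)$, for every $\ell$ there are paths with $\Psi(p_1,\dots,p_m)\neq0$.

Extend $\Psi$ linearly in $p_1$. Let $\rho_i=\sum\epsilon(h)h\bar h$, summed over the arrows $h$ ending at $i$, be the preprojective relation. We claim that $\Psi=0$ whenever $p_1=p''\rho_ip'$ for paths $p',p''$. Suppose that $\rho_i$ occupies steps $t$ and $t+1$. Put the first factor on the left in $S_t$ and on the right in $S_{t+1}$. These two steps then contribute the operator
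$$\Big(\prod_{r\geq2}X^{(r)}_{p_r[t+1]}\Big)\ X_{\rho_i}^{(1)}\ \Big(\prod_{r\geq2}X^{(r)}_{p_r[t]}\Big).$$
Let $n'\in N$ be the vector to which the middle factor is applied. Its first tensor factor lies at $i$, and all its other factors lie at vertices of the opposite colour. Thus $\GL(V_i)$ acts trivially on those other factors, and Lemma~\ref{vertex}(1) gives $(x_ib_i)^{(1)}n'=0$ because $\lambda=0$. The matrix $x_ib_i$ is the sum of $X_{\rho_i}$ and a term passing through the framing vertex. The latter kills $n'$ by \eqref{killed}. Hence $X^{(1)}_{\rho_i}n'=0$, which proves the claim.

The preprojective algebra of a Dynkin graph is graded and finite dimensional \cite{GP}. So for large $\ell$, every path of length $\ell$ starting at $i_1$ is a linear combination of elements $p''\rho_ip'$ with the same length and starting point. For such $\ell$ we get $\Psi=0$ identically, a contradiction.
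\end{proof}

\section{Reflections}\label{refl}

\subsection{}\label{reflect}
The simple reflection $s_i$ acts on twists by $(s_i\lambda)_i=-\lambda_i$ and $(s_i\lambda)_j=\lambda_j+\lambda_i$ for $j\sim i$, leaving the other coordinates fixed. The pairing $\lambda\cdot\beta$ is invariant under the Weyl group.

\begin{prop}
Let $M$ be simple and equivariant, and suppose that $i$ is degenerate for $M^\sharp$. There are an integer $a$ with $1\leq a\leq v_i$, and a simple equivariant module $M'$ for the same graph $Q$, such that
$$\Sigma^+(M)=\{\lambda:\lambda_i\geq a\ \text{ and }\ s_i\lambda\in\Sigma^+(M')\}.$$
The dimension and framing vectors for $M'$ depend only on $v$, $w$ and $i$.
\end{prop}

The proof occupies the rest of the section. Put $L=M^\sharp$ and use the enlarged framing.

\subsection{The integer $a$}
Consider the set of integers $\lambda_i$ for which $K_i(L,\lambda)\neq0$. It is nonempty by Lemma~\ref{sharp}. It is closed upwards, by multiplication with a minor as in that lemma. It consists of positive integers by Lemma~\ref{torsion}(1). If $a$ is its least element, then
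\begin{equation}\label{threshold}
K_i(L,\lambda)\neq0\quad\Longleftrightarrow\quad\lambda_i\geq a.
\end{equation}
Lemma~\ref{vertex}(2) shows that $a\leq v_i$.

\subsection{The module $M'$}
Orient all edges at $i$ inwards, so that $R=\Hom(U_i,V_i)\oplus R_0$. Let $V_i'$ have dimension $u_i-v_i$, and put $R'=\Hom(V_i',U_i)\oplus R_0$. This is the representation space in which $V_i$ is replaced by $V_i'$ and all edges at $i$ point outwards. Write $G_0=\prod_{j\neq i}\GL(V_j)$.

Let $P\subset R$ and $P'\subset R'$ be the open sets where the first component is surjective and injective, respectively. Taking the kernel and the image gives $G_0$-equivariant principal bundles
$$P\longrightarrow Y\longleftarrow P',\qquad Y=\mathrm{Gr}(u_i-v_i,U_i)\times R_0,$$
with groups $\GL(V_i)$ and $\GL(V_i')$. A maximal minor on $\Hom(W_i',V_i)$ acts injectively on $L$, so $L$ embeds in the sections of $L|_P$. The simple module $L|_P$ descends to a simple $G_0$-equivariant $D$-module $\MM$ on $Y$. The pullback of $\MM$ to $P'$ is also simple, because its submodules are $\GL(V_i')$-stable and so descend. Let $\widetilde M$ be the space of sections of this pullback. It is an equivariant $D(R')$-module.

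We next compare twists. On $Y$ there is an isomorphism $\det V_i'\cong\det U_i\otimes(\det V_i)^{-1}$. For a twist $\lambda'$ on $R'$, the exponent of $\det V_i'$ in \eqref{twist} is $\lambda_i'+v_i$. For $j\sim i$, the number $u_j^{\mathrm{out}}$ is smaller by $v_i$ on $R'$ than on $R$. Thus $\lambda$ and $\lambda'$ define the same $G_0$-equivariant line bundle on $Y$ provided that they agree away from $i$ and its neighbours, and
$$-(\lambda_i'+v_i)=\lambda_i-v_i,\qquad(\lambda_j'-v_i)+(\lambda_i'+v_i)=\lambda_j\quad(j\sim i).$$
These conditions say that $\lambda'=s_i\lambda$. Calling this line bundle $\LL^\lambda$, we obtain $G_0$-modules
\begin{equation}\label{include}
K_i(L,\lambda)\ \subseteq\ H^0(Y,\MM\otimes\LL^\lambda)\ =\ K_i(\widetilde M,s_i\lambda).
\end{equation}

A nonzero submodule of $\widetilde M$ agrees with $\widetilde M$ on $P'$, so $i$ is degenerate for the quotient by it. By Lemma~\ref{torsion}(1), the submodule contains $K_i(\widetilde M,s_i\lambda)$ whenever $\lambda_i\geq0$. This space is nonzero for $\lambda_i\geq a$, by \eqref{threshold} and \eqref{include}. Hence the intersection $M'$ of all nonzero submodules of $\widetilde M$ is nonzero. It is a simple equivariant $D(R')$-module.

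\subsection{Lemma}\label{same}
{\it If $\lambda_i\geq a$, then $K_i(L,\lambda)=K_i(M',s_i\lambda)$ as $G_0$-modules.}

\begin{proof}
We have just seen that the left side is a nonzero subspace of the right side. Since $M'$ is simple and $\GL(V_i')$ is reductive, the right side is a simple module over $D(R')^{\GL(V_i')}$. By the first fundamental theorem, this algebra is generated by $D(R_0)$ and by the vector fields of $\mathfrak{gl}(U_i)$ on $\Hom(V_i',U_i)$.

The vector fields of $\mathfrak{gl}(U_i)$ on $\Hom(U_i,V_i)$ also act on the middle term of \eqref{include}. Both actions arise from the action of $\GL(U_i)$ on the Grassmannian together with an equivariant structure on $\LL^\lambda$. The two structures differ by a power of $\det U_i$, so the two actions differ by scalars. It follows that $K_i(L,\lambda)$ is stable under $D(R')^{\GL(V_i')}$, and hence is the whole of the right side.
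\end{proof}

\subsection{Proof of Proposition~\ref{reflect}}
Recall that $\Sigma^+(M)=\Sigma(L)$. If $\lambda_i<a$, then $\lambda\notin\Sigma(L)$ by \eqref{threshold}. Suppose that $\lambda_i\geq a$. Taking $G_0$-invariants in Lemma~\ref{same} shows that $\lambda\in\Sigma(L)$ if and only if $s_i\lambda\in\Sigma(M')$. In view of Proposition~\ref{split}, it remains to prove that $s_i\lambda\in\Sigma^-(M')$.

By Lemma~\ref{sharp}, some $L^\lambda\otimes V_{i_1}\otimes\dots\otimes V_{i_m}$ contains a nonzero $G$-invariant. Since $K_i(L,\lambda)\neq0$, Lemma~\ref{exit} applies with $J=\{i\}$ and $k=0$. It shows that $b_i$, acting on any one factor $V_i$, is injective on $\GL(V_i)$-invariants. Apply $b_i$ to the factors $V_i$ one after another, and then project to a summand of each $U_i$. Discarding the framing factors, on which $G$ acts trivially, we obtain a nonzero invariant in $L^\lambda\otimes Z$, where $Z$ is a tensor product of spaces $V_j$ with $j\neq i$. By Lemma~\ref{same},
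$$(K_i(M',s_i\lambda)\otimes Z)^{G_0}=(K_i(L,\lambda)\otimes Z)^{G_0}\neq0.$$
Thus $s_i\lambda\in\Sigma^-(M')$. \qed

\section{The main theorem}\label{final}

\subsection{Proof of Theorem~\ref{main}}
Put $M_{(0)}=M$. Suppose that $M_{(k-1)}$ has been constructed and that $\Sigma^+(M_{(k-1)})\neq\Z^I$. Proposition~\ref{exists} gives a degenerate vertex $i_k$ for $M_{(k-1)}^\sharp$. Proposition~\ref{reflect} then gives an integer $a_k\geq1$ and a simple module $M_{(k)}$. Set
$$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}.$$
The $i_k$th coordinate of $s_{i_{k-1}}\cdots s_{i_1}\lambda$ is $\lambda\cdot\beta_k$. Hence, by induction,
\begin{equation}\label{steps}
\Sigma^+(M)=\{\lambda:\lambda\cdot\beta_j\geq a_j\text{ for }j\leq k,\ \text{ and }s_{i_k}\cdots s_{i_1}\lambda\in\Sigma^+(M_{(k)})\}.
\end{equation}

By Lemma~\ref{sharp}, $\Sigma^+(M)$ contains a point with all coordinates positive. So \eqref{steps} forces every $\beta_j$ to be a positive root, which means that $s_{i_1}\cdots s_{i_k}$ is a reduced expression. As the Weyl group is finite, the construction stops at some $k$, and then $\Sigma^+(M_{(k)})=\Z^I$. Let $y=s_{i_1}\cdots s_{i_k}$. Then $\Inv(y)=\{\beta_1,\dots,\beta_k\}$, and with $a_{\beta_j}=a_j$ we have
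$$\Sigma^+(M)=\{\lambda:\lambda\cdot\beta\geq a_\beta\text{ for }\beta\in\Inv(y)\}.$$

Applying this to $M^t$ and using \eqref{duality}, we obtain $z$ and positive integers $c_\beta$ with
$$\Sigma^-(M)=\{\lambda:(\lambda+\mu)\cdot\beta\leq-c_\beta\text{ for }\beta\in\Inv(z)\}.$$
By Proposition~\ref{split}, $\Sigma(M)$ is the intersection of these two sets. By \eqref{twist}, the weight $\chi$ corresponds to $\lambda=\chi+v-u^{\mathrm{out}}$, and then $\lambda+\mu=\chi-v+u^{\mathrm{in}}$. This gives the inequalities of the theorem.

Finally, there are finitely many reduced words. Each word, together with $v$ and $w$, determines the dimension vectors at every stage of the construction, and these bound the $a_k$. The same holds for the $c_\beta$. So only finitely many systems of inequalities occur. \qed

\subsection{Examples}
(1) Let $R=\Hom(W,V)$ with $\dim V=\dim W=n$, and let $M$ be the intersection cohomology module of the matrices of rank at most $r$. For $0<r<n$ the inequalities are $\chi+n\geq r$ and $\chi\leq-(n-r)$, so exactly one weight occurs. For $r=n$ only the first inequality is present, and for $r=0$ only the second. This agrees with \cite{Ra}.

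(2) Roots that are not simple are needed. Take the quiver $W_1\to V_1\to V_2$, with all three spaces of dimension one, and let $M=\C[R]$. Looking at monomials, one finds that $M_\chi\neq0$ exactly when $\chi_2\geq0$ and $\chi_1+\chi_2\geq0$. Here $y=s_2s_1$ and $z=1$.

\subsection{Proof of Corollary~\ref{flags}}
Take the quiver $\C^n\to V_1\to\dots\to V_r$, with $\C^n$ as the only nonzero framing space. Then $\mathcal F=P/G$, where $P\subset R$ is the open set on which all the arrows are surjective. Let $\mathcal C$ be the set of $\chi$ allowed in the corollary. It is defined by the condition $\chi-v+u^{\mathrm{in}}\in\N^I$. Consequently, if a simple module has a weight in $\mathcal C$, then $z=1$ for that module in Theorem~\ref{main}.

We first show that an equivariant module supported on $R\smallsetminus P$ has no weight in $\mathcal C$. Suppose that it has a nonzero semi-invariant of weight $\chi\in\mathcal C$. A simple quotient $S$ of the submodule generated by this vector has $S_\chi\neq0$. Put $\theta=(1,\dots,1)$. Since $z=1$, we have $S_{\chi+k\theta}\neq0$ for all $k\geq0$.

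The variety $\Ch(S)$ lies in the zero fibre of the moment map. A representation in that fibre is generated by $\C^n$ only if it lies over $P$ \cite[Section~7]{Na}. Hence the elements of positive degree in $A=\bigoplus_{k\geq0}\C[T^*R]_{k\theta}$ vanish on $\Ch(S)$. For a $G$-stable good filtration, they therefore act nilpotently on the finitely generated graded $A$-module $\bigoplus_{k\geq0}(\gr S)_{\chi+k\theta}$. This module must vanish in large degrees, which is a contradiction.

Now let $\widetilde M$ be the space of sections of the pullback of $\MM$ to $P$, so that
$$\widetilde M_\chi=H^0(\mathcal F,\MM\otimes\LL_\chi).$$
The quotient of $\widetilde M$ by a nonzero submodule is supported on $R\smallsetminus P$. So every nonzero submodule contains $\widetilde M_\chi$ for all $\chi\in\mathcal C$. These spaces are nonzero for $\chi=k\theta$ with $k$ large, since $\LL_\theta$ is ample. The intersection $M$ of all nonzero submodules is therefore simple, and $M_\chi=\widetilde M_\chi$ for $\chi\in\mathcal C$.

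Apply Theorem~\ref{main} to $M$. We have $z=1$, and the positive roots of $A_r$ are the sums $\alpha_i+\dots+\alpha_j$. This gives inequalities of the stated form. \qed

\end{document}
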